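# Universal structure and optimal limit of anomalous classical-to-quantum transitions in many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon counting resolves a macroscopic light field into multiphoton subsystems. Experiments with up to forty photons have shown that some of these subsystems are anticorrelated even though their host is bunched. Here, we determine the structure of this anomaly at arbitrary photon number. For every fluctuating classical beam sent through a beam splitter, and for phase-matched Gaussian fields, we prove that the correlated subsystems fill a single band with monotone edges. For Gaussian fields with any number of detectors, we obtain the exact exponential rate of the multiphoton correlation. This rate locates the transitions at large photon number and is independent of the coherent amplitude. Finally, we find the classical limit of the anomaly. Among the photon numbers up to $N$, a split classical beam supports at most $(2+o(1))\sqrt{N/\ln N}$ that are mutually anticorrelated by a fixed margin. An explicit source attains this value, whereas a Fock state reaches $N+1$.

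---

The relation between a macroscopic system and its quantum constituents is a central question of quantum physics [1]. In optics, it can be probed by sorting the detection events of a bright field according to photon number. In this way, You *et al.* found that subsystems of a bunched random field can display correlation holes and inverted orbital-angular-momentum (OAM) fringes [2]. They reproduced these effects with a complex-Gaussian model [3] and proposed that they are universal. Since then, the anticorrelations have been used for ghost imaging and super-resolution [4–6]. For thermal light, Gu *et al.* expressed the multiphoton correlation as a finite sum and analyzed the outcomes $(n,0)$ and $(1,1)$ in detail [5,6]. They noted that semiclassical theory reproduces the effect, and the statistical origin of correlations in classical light has also been stressed in Ref. [7]. Nevertheless, to our knowledge, no earlier work establishes which subsystems are anomalous at general photon number, or how far the anomaly can be pushed without a nonclassical source.

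Here we address both questions with three theoretical results. The first fixes the shape of the anomalous region at all photon numbers, and for a split beam it requires no Gaussian assumption. The second gives the asymptotic position of this region for the full model of Ref. [2] and for its extension to many detectors. The third is an optimal bound over all classical beams, including its leading constant. Complete derivations are given in the supplementary information (SI).

We consider a classical field, described by a probability distribution $P$ of coherent amplitudes $\alpha_1,\dots,\alpha_M$ at $M$ photon-number-resolving detectors. The probability of the subsystem $\mathbf n=(n_1,\dots,n_M)$ and its coherence function are

$$
p(\mathbf n)=\int dP\,\prod_{i}\frac{e^{-|\alpha_i|^2}|\alpha_i|^{2n_i}}{n_i!},\qquad
\tilde g(\mathbf n)=\frac{p(\mathbf n)}{\prod_i p_i(n_i)},\tag{1}
$$

where $p_i$ are the marginals. For $M=2$, this is the function $\tilde g^{(2)}$ of Ref. [2]. We call a subsystem *ordinary* if $\tilde g\ge1$ and *anomalous* if $\tilde g<1$. A Gaussian field is one for which $P$ is a circular complex Gaussian with mean $\mu$ and covariance $\Gamma_{ij}=\langle\delta\alpha_i\,\delta\alpha_j^*\rangle$.

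Our first result concerns two detectors and two families of fields. Family A contains every classical beam of nonconstant intensity, divided between the detectors in a fixed ratio. Family B contains the Gaussian fields with invertible $\Gamma$ and $\Gamma_{12}\ne0$ that are *phase matched*, meaning that

$$
\Gamma_{12}\,u^*v\ \text{ is real and nonnegative},\qquad (u,v)^T=\Gamma^{-1}\mu .\tag{2}
$$

This family includes two-mode thermal light with any nonzero partial coherence. It also includes coherent backgrounds with $\Gamma_{12},\mu_1,\mu_2>0$ whose ratio $\mu_1\sqrt{\Gamma_{22}}/(\mu_2\sqrt{\Gamma_{11}})$ lies between $\gamma$ and $1/\gamma$, where $\gamma=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}}$.

*For every field in A or B, there are nondecreasing sequences $m_-(n)\le m_+(n)\le\infty$ such that*

$$
\tilde g(n,m)\ge1\iff m_-(n)\le m\le m_+(n).\tag{3}
$$

*Moreover, $\tilde g(0,0)>1$, while $\tilde g(0,n)<1$ and $\tilde g(n,0)<1$ for all sufficiently large $n$.*

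Thus the ordinary subsystems form one band, with infinitely many anomalous subsystems on each side. There are at most two transitions when $n$, $m$, or $n+m$ is held fixed. The monotonicity of the edges comes from the inequality

$$
[\tilde g(n,m)-1][\tilde g(n+1,m+1)-1]\ \ge\ [\tilde g(n,m+1)-1][\tilde g(n+1,m)-1],\tag{4}
$$

which holds at all $n$ and $m$ in both families. Since every fluctuating classical beam has correlation holes, their presence does not certify a nonclassical source. For a split fluctuating beam, a violation of Eq. (3) or (4) does.

We now locate the transitions. Consider a Gaussian field at $M$ detectors with $\Gamma_{ii}>0$ and $\mu=\Gamma^{1/2}y$ for some vector $y$. Such a vector exists whenever $\Gamma$ is invertible, and also for a split Gaussian mode. No phase matching is required. We define $s=|y|$, $A=\Gamma(1+\Gamma)^{-1}$, and $q_i=\Gamma_{ii}/(1+\Gamma_{ii})$. For photon fractions $x_i\ge0$ with $\sum_ix_i=1$, we set

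$$
\Phi(x)=\max_{z\in\mathbb C^M,\ |z|=1}\ \sum_i x_i\ln\frac{|(A^{1/2}z)_i|^2}{x_i\,q_i}.\tag{5}
$$

*Every subsystem with $N=\sum_in_i\ge1$ photons satisfies*

$$
\left|\ln\frac{\tilde g(\mathbf n)}{\tilde g(\mathbf 0)}-N\,\Phi(\mathbf n/N)\right|\le (M-1)\ln(N+1)+2s\sqrt{MN}.\tag{6}
$$

*The function $\Phi$ is continuous, and it takes both signs unless $\Gamma$ is diagonal.*

Consequently, every correlated Gaussian field has a nonvanishing fraction of exponentially anticorrelated subsystems, and a nonvanishing fraction of exponentially bunched ones. As $\Phi$ does not depend on $\mu$, this remains true when a coherent background makes the macroscopic intensities anticorrelated.

For two detectors with $\Gamma_{12}\neq0$, the rate is explicit:

$$
\Phi=\sum_{i=1,2}x_i\ln\frac{A_{ii}\,x_i}{q_i\,(x_i-k)},\qquad k^2=\chi\,(x_1-k)(x_2-k),\qquad \chi=\frac{|A_{12}|^2}{A_{11}A_{22}},\tag{7}
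$$

with $0\le k\le\min(x_1,x_2)$. As a function of $x_1$, it has exactly two zeros, $0<x_-<x_+<1$. The subsystems with $Nx_-<n_1<Nx_+$ are ordinary and the others are anomalous, apart from windows of $O(\sqrt N)$ photons around the two boundaries. These windows shrink to $O(\ln N)$ when $\mu=0$.

Ordinary subsystems were the majority in the range measured in Ref. [2], but this is not a general rule. Suppose that one Gaussian mode is divided evenly among $M$ detectors, with $\bar n=\Gamma_{ii}$ thermal photons at each. We count the $N$-photon subsystems with equal weight and let $N\to\infty$. For $M=2$, the anomalous subsystems are the majority once $\bar n$ exceeds approximately $3.08$. For many detectors, this crossover becomes a sharp transition at

$$
\bar n_c=\frac1{e^{1-\gamma_E}-1}\approx1.90,\tag{8}
$$

where $\gamma_E$ is Euler's constant. As $M\to\infty$, the anomalous fraction tends to zero below $\bar n_c$ and to one above it.

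Equation (6) also accounts for inverted OAM fringes. In Ref. [2], projecting one arm onto $\ell_2=3$ produced an anomalous peak at $\ell_1=-3$, which resembles the signature of OAM-entangled photons. In the model of that work, $\Gamma_{12}$ is a nonvanishing factor times

$$
\cos[\phi_0(\ell_1-\ell_2)/2]\ \mathrm{sinc}[w(\ell_1-\ell_2)/2],
$$

with slit separation $\phi_0=\pi/6$ and slit width $w=\pi/12$. At a node of this function the two modes are independent, so $\tilde g=1$ for every subsystem. Away from the nodes, $\tilde g$ vanishes exponentially as either photon number grows with the other held fixed. Strongly asymmetric subsystems therefore peak exactly at the nodes, which for $\ell_2=3$ lie at $\ell_1=-15,-3,9$ within the scanned range. The model thus predicts that the anomalous peak follows $\ell_1=\ell_2-6$, rather than $\ell_1=-\ell_2$. The two rules happen to agree at $\ell_2=3$, and a scan at another value would distinguish them.

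We finally ask how rich the anomaly can be for a classical source. Consider a balanced beam splitter with identical detectors, and fix a hole level $0<\lambda<1$. Let $K_\lambda(N)$ be the largest size of a subset of $\{0,\dots,N\}$ for which some classical beam gives $\tilde g(n,m)\le\lambda$ on every pair of distinct elements.

*For every fixed $0<\lambda<1$, as $N\to\infty$,*

$$
K_\lambda(N)=\big(2+o(1)\big)\sqrt{\frac{N}{\ln N}}.\tag{9}
$$

The bound is attained by a laser whose intensity is chosen at random from quadratically spaced levels. For this source, all the selected values of $\tilde g$ tend to zero, while the macroscopic $g^{(2)}$ tends to $9/5$. By comparison, Eq. (6) shows that any fixed Gaussian beam supports only $O(\ln N)$ such photon numbers. A Fock state with $2N$ photons, detected without loss, gives $\tilde g(n,m)=0$ for all distinct $n,m\le N$ and so supports $N+1$. Equation (9) therefore separates the best classical source from both Gaussian light and quantum light.

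In summary, the anomaly observed with forty photons belongs to a structure that persists at all photon numbers. Its shape is common to all split classical beams, its asymptotic position for Gaussian light is set by the covariance alone, and its richness has a sharp classical limit. Two restrictions remain. The band law can fail for Gaussian fields that violate Eq. (2), as shown in the SI, although Eq. (6) still applies to them. In addition, Eq. (9) is asymptotic and does not cover holes of vanishing depth. Within these limits, our results specify which photon-number projections give negative contrast in correlation imaging [4,6], and which patterns of anticorrelation require a nonclassical source.

## Materials and Methods

### Detection model and mathematical tools

All results are analytical and rest on Mandel's photocounting formula, Eq. (1) [8]. Detector efficiencies and splitting ratios are absorbed in the amplitudes. We write $\mathcal P(n|I)=e^{-I}I^n/n!$ and $H(x)=-\sum_ix_i\ln x_i$.

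A kernel is totally positive of order $r$, or TP$_r$, if all its minors of size at most $r$ are nonnegative when the arguments are in increasing order. We use the following standard facts [9]. The kernels $x^j$, for $x\ge0$, and $\binom jl$ are TP$_r$ for every $r$. The TP$_r$ property is preserved by multiplication by a nonnegative function of either argument. It is also preserved by the composition $\int K_1(x,t)K_2(t,y)\,d\nu(t)$ for a positive measure $\nu$. In particular, $\mathcal P$ is TP$_r$ for every $r$.

We also use two further facts. Multinomial coefficients obey [10]

$$
(N+1)^{-(M-1)}e^{NH(\mathbf n/N)}\le\frac{N!}{\mathbf n!}\le e^{NH(\mathbf n/N)},\qquad \mathbf n!=\prod_in_i!.\tag{10}
$$

A finite supremum of linear functions on a simplex is continuous [11].

---

# Supplementary Information

## Total positivity of multiphoton correlations

In this section, we show that $\tilde g$ is TP$_3$ in both families. Since $\tilde g$ differs from $p$ by one-variable factors, it is enough to treat $p$.

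In family A, we have $p(n,m)=\int\mathcal P(n|T_1I)\,\mathcal P(m|T_2I)\,d\nu(I)$, where $\nu$ is the intensity distribution and $T_1,T_2>0$. This is a composition of totally positive kernels, as is well known for Poisson mixtures [9].

In family B, we set $c=\Gamma_{12}/\det\Gamma$. By Eq. (2), we can choose the phases of the two modes so that $c>0$ and $u,v\ge0$. The density of the amplitudes is then proportional to

$$
e^{-(\Gamma^{-1})_{11}|\alpha_1|^2-(\Gamma^{-1})_{22}|\alpha_2|^2}\ \big|\exp(c\,\alpha_1^*\alpha_2+u\,\alpha_1^*+v\,\alpha_2)\big|^2 .
$$

We expand the last exponential as $\sum_{j,k}C(j,k)\,\alpha_1^{*j}\alpha_2^k$, where

$$
C(j,k)=\sum_{l\le\min(j,k)}\frac{u^{j-l}}{(j-l)!}\,\frac{c^l}{l!}\,\frac{v^{k-l}}{(k-l)!}.\tag{S1}
$$

Averaging over both phases removes all cross terms. The joint density of the intensities $I_i=|\alpha_i|^2$ is therefore proportional to

$$
e^{-(\Gamma^{-1})_{11}I_1-(\Gamma^{-1})_{22}I_2}\sum_{j,k}I_1^{\,j}\,C(j,k)^2\,I_2^{\,k}.\tag{S2}
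$$

For $u,v>0$, the outer factors in Eq. (S1) are binomial kernels up to one-variable factors. Hence $C$ is totally positive, with positive entries.

Squaring the entries preserves TP$_3$. This is a known fact about Hadamard powers [12], and we include the short argument. It is immediate for $2\times2$ minors. After rescaling rows and columns, a $3\times3$ submatrix takes the form

$$
\begin{pmatrix}1&1&1\\1&a_1&a_2\\1&a_3&a_4\end{pmatrix},\qquad 1\le a_1\le\min(a_2,a_3),\qquad a_1a_4\ge a_2a_3 .
$$

Its determinant is nonnegative, which means that $(a_1-1)(a_4-1)\ge(a_2-1)(a_3-1)$. Also,

$$
a_1+a_4-a_2-a_3\ge(a_2-a_1)(a_3-a_1)/a_1\ge0,
$$

so that $(a_1+1)(a_4+1)\ge(a_2+1)(a_3+1)$. The product of these two inequalities states that the matrix of squares has nonnegative determinant. The cases $u=0$ or $v=0$ follow by continuity.

Thus $C^2$ is TP$_3$. By composition, so are the density in Eq. (S2) and the distribution $p$.

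In both families, $p(n,m)>0$ everywhere. The counts are also dependent, because their covariance is positive. It equals $T_1T_2\mathrm{Var}(I)$ in family A. In family B it equals $\Gamma_{12}^2+2\Gamma_{12}\mu_1\mu_2$, where $\mu=\Gamma(u,v)^T$ has nonnegative components.

## Explicit derivation of the ordinary band

In this section, we derive Eqs. (3) and (4) from the TP$_3$ property and the sum rules

$$
\sum_np_1(n)\,\tilde g(n,m)=\sum_mp_2(m)\,\tilde g(n,m)=1.\tag{S3}
$$

We first show that the ordinary entries of each row form an interval, which is an instance of Karlin's variation-diminishing principle [9]. Fix $n\ge1$, and write

$$
G(m)=\tilde g(n,m),\qquad L(m)=\sum_{n'<n}p_1(n')\tilde g(n',m),\qquad U(m)=\sum_{n'>n}p_1(n')\tilde g(n',m).
$$

The three rows $L,G,U$ form a TP$_3$ kernel, and $L+p_1(n)G+U=1$. The $2\times2$ minors show that $L/(1-L)$ is nonincreasing, and hence so is $L$. For $m_1<m_2<m_3$, the $3\times3$ minor is

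$$
(L_1-L_2)(G_2-G_3)+(L_2-L_3)(G_2-G_1)\ge0,
$$

where the subscript $i$ denotes evaluation at $m_i$. If $G_2<\min(G_1,G_3)$, this forces $L_1=L_2>0$. The minor $L_1G_2-L_2G_1$ would then be negative, which is impossible. Hence $G_2\ge\min(G_1,G_3)$.

Taking $n=1$ in the definition of $L$ shows that the row $\tilde g(0,m)$ is nonincreasing. Therefore, in every row the ordinary entries form an interval $[m_-(n),m_+(n)]$, and Eq. (S3) guarantees that it is nonempty.

The zeroth row cannot be constant. Indeed,

$$
\frac1{\tilde g(0,m)}=\sum_np_1(n)\,\frac{\tilde g(n,m)}{\tilde g(0,m)},
$$

and each ratio is nondecreasing in $m$. A constant zeroth row would make every ratio constant, and the counts would be independent. Since this row is nonincreasing with mean one, we obtain $\tilde g(0,0)>1$ and $\tilde g(0,m)<1$ for large $m$. The same argument applies to the zeroth column.

Next, the left side of Eq. (4) minus its right side equals

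$$
\det\begin{pmatrix}\tilde g(n,m)&\tilde g(n,m+1)&1\\ \tilde g(n+1,m)&\tilde g(n+1,m+1)&1\\1&1&1\end{pmatrix}.
$$

We expand the last row and column using Eq. (S3). The determinant becomes an average, with weights $p_1(n')p_2(m')$, of the minors with rows $(n,n+1,n')$ and columns $(m,m+1,m')$. Each triple either has a repeated index or is a cyclic, and thus even, permutation of an increasing triple. Every term is therefore nonnegative, which proves Eq. (4).

This yields a local rule: *if $(n,m+1)$ and $(n+1,m)$ are ordinary, then so are $(n,m)$ and $(n+1,m+1)$.* Indeed, TP$_2$ gives $\tilde g(n,m)\,\tilde g(n+1,m+1)\ge1$. If one factor were below one, the other would be above one. The left side of Eq. (4) would then be negative, while its right side is nonnegative.

We now prove that the edges are monotone, using the fact that $\rho(m)=\tilde g(n+1,m)/\tilde g(n,m)$ is nondecreasing.

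Suppose that $m=m_+(n+1)<m_+(n)$. Then some $m'>m$ is ordinary in row $n$ and anomalous in row $n+1$, so $\rho(m)\le\rho(m')<1$. Hence $(n,m)$ is ordinary, and the interval property shows that $(n,m+1)$ is ordinary as well. The local rule makes $(n+1,m+1)$ ordinary, contradicting the definition of $m$.

Suppose instead that $m'=m_-(n+1)<m_-(n)=m+1$. Then $\rho(m+1)\ge\rho(m')>1$, so $(n+1,m+1)$ is ordinary. By the interval property, so is $(n+1,m)$. The local rule makes $(n,m)$ ordinary, which is again a contradiction. This completes the proof of Eq. (3).

Some condition on the phases is necessary. For any Gaussian field,

$$
p(\mathbf 0)=\frac{e^{-\mu^\dagger(1+\Gamma)^{-1}\mu}}{\det(1+\Gamma)}.
$$

Take $\Gamma_{11}=\Gamma_{22}=\bar n$, $0<\Gamma_{12}<\bar n$, and $\mu=(t,-t)$. Then $\ln\tilde g(0,0)$ is a constant minus $2t^2[(1+\bar n-\Gamma_{12})^{-1}-(1+\bar n)^{-1}]$. For large $t$, the vacuum itself is anomalous.

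## Multiparticle correlations at large photon number

In this section, we derive Eqs. (6)–(8). The comparison between Gaussian moments and maxima of products of linear forms is familiar from the study of permanents [13]. We combine it with a bound on the effect of the coherent amplitude.

For a polynomial $f$ on $\mathbb C^M$, let $\|f\|^2$ be the mean of $|f(z)|^2$ over a standard complex Gaussian vector $z$. The monomials are orthogonal, with $\|z^{\mathbf k}\|^2=\mathbf k!$. We write $\alpha=\Gamma^{1/2}\zeta$, where $\zeta$ has mean $y$ and unit covariance. Completing the square in $|\zeta-y|^2+\zeta^\dagger\Gamma\zeta$ gives

$$
p(\mathbf n)=p(\mathbf 0)\,\frac{\|f(\cdot+\omega)\|^2}{\mathbf n!},\qquad f(z)=\prod_i(A^{1/2}z)_i^{\,n_i},\qquad\omega=(1+\Gamma)^{-1/2}y .\tag{S4}
$$

Here $f$ is homogeneous of degree $N$, and $|\omega|\le s$.

The terms in the Taylor expansion $f(\cdot+\omega)=\sum_k(\omega\cdot\partial)^kf/k!$ have different degrees, so they are orthogonal. The operator $\omega\cdot\partial$ is $|\omega|$ times an annihilation operator. Its norm on polynomials of degree at most $N$ is thus at most $s\sqrt N$. It follows that

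$$
\|f\|^2\le\|f(\cdot+\omega)\|^2\le\|f\|^2\sum_k\frac{(s^2N)^k}{k!^2}\le\|f\|^2e^{2s\sqrt N}.\tag{S5}
$$

Now let $F=\max_{|z|=1}|f(z)|^2$. The Cauchy–Schwarz inequality for the coefficients of $f$ gives $|f(z)|^2\le\|f\|^2|z|^{2N}/N!$. Radial integration gives $\|f\|^2\le F\,(N+M-1)!/(M-1)!$. Hence

$$
N!\,F\le\|f\|^2\le(N+1)^{M-1}N!\,F.\tag{S6}
$$

We also apply Eqs. (S4) and (S5) to each single mode. Since $|\mu_i|\le s\sqrt{\Gamma_{ii}}$, we obtain

$$
q_i^{n_i}\le p_i(n_i)/p_i(0)\le q_i^{n_i}e^{2s\sqrt{n_i}}.\tag{S7}
$$

By definition, $N\Phi(\mathbf n/N)=\ln F+NH(\mathbf n/N)-\sum_in_i\ln q_i$. Combining Eqs. (S4)–(S7) with Eq. (10) and $\sum_i\sqrt{n_i}\le\sqrt{MN}$ proves Eq. (6).

The maximum in Eq. (5) can be replaced by a supremum over the dense set where no component of $A^{1/2}z$ vanishes. Then $\Phi-H$ is a finite supremum of linear functions, so $\Phi$ is continuous.

To determine its signs, assume that $\Gamma$ is not diagonal. At the vertex $x_i=1$, we have $\Phi=\ln(A_{ii}/q_i)$, with $A_{ii}=1-[(1+\Gamma)^{-1}]_{ii}$. If mode $i$ is correlated with another mode, the Schur complement formula gives $[(1+\Gamma)^{-1}]_{ii}>1/(1+\Gamma_{ii})$. Thus $\Phi<0$ near this vertex, which is also the decay used for the OAM fringes.

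On the other hand, maximizing over $x$ first gives

$$
\max_x\Phi=\ln\max_{|z|=1}z^\dagger A^{1/2}Q^{-1}A^{1/2}z,\qquad Q=\mathrm{diag}(q_i).
$$

This is nonpositive only if $A\le Q$. Since matrix inversion reverses the order, that would require $\Gamma\le\mathrm{diag}(\Gamma_{ii})$. The difference of these two matrices has zero trace, so it would vanish. Therefore $\max\Phi>0$.

For $M=2$, Wick's theorem gives

$$
\frac{\|f\|^2}{n_1!\,n_2!}=A_{11}^{n_1}A_{22}^{n_2}\sum_k\binom{n_1}{k}\binom{n_2}{k}\chi^k,
$$

which is equivalent to the thermal formula of Ref. [6]. The exponential rate of this sum is that of its largest term. With $h(t)=H(t,1-t)$, Eqs. (10) and (S6) yield

$$
\Phi=\sum_ix_i\ln\frac{A_{ii}}{q_i}+\max_{0\le k\le\min(x_1,x_2)}\Big[x_1h\Big(\frac k{x_1}\Big)+x_2h\Big(\frac k{x_2}\Big)+k\ln\chi\Big],
$$

first for rational $x$ and then by continuity. Setting the derivative in $k$ to zero gives Eq. (7).

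The bracket is jointly concave in $(x_1,x_2,k)$, so $\Phi$ is concave. It is negative at both endpoints and positive somewhere between them. Hence it has exactly two zeros, and $|\Phi|$ is at least a positive constant times the distance to the nearer one. Together with Eq. (6), this gives the stated windows.

For an evenly divided mode, $A$ has rank one with all entries equal to $\bar n/(1+M\bar n)$. In this case,

$$
\Phi(x)=H(x)-\ln\frac{1+M\bar n}{1+\bar n}.
$$

The level sets of $H$ have measure zero. As $N\to\infty$, the anomalous fraction thus tends to the probability that $\Phi(x)<0$ for a uniformly random point of the simplex. For $M=2$, this probability exceeds one half when $(1+2\bar n)/(1+\bar n)>e^{h(1/4)}=4\cdot3^{-3/4}$, which gives the threshold $\bar n\approx3.08$.

For large $M$, we write $x_i=E_i/\sum_jE_j$ with independent unit exponential variables $E_i$. The law of large numbers gives the familiar limit $H(x)-\ln M\to-\langle E\ln E\rangle=-(1-\gamma_E)$. Therefore $\Phi\to\ln(1+1/\bar n)-(1-\gamma_E)$ in probability, which proves Eq. (8).

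## Explicit derivation of the classical limit

In this section, we prove Eq. (9), beginning with the upper bound. Let $\nu$ be any distribution of the intensity $I$ at each detector, not concentrated at zero. For $\tau>0$, we define

$$
Z(\tau)=\int I^\tau e^{-I}d\nu,\qquad\psi_\tau(I)=\frac{I^\tau e^{-I}}{Z(\tau)},
$$

so that $\tilde g(n,m)=\int\psi_n\psi_m\,d\nu$. Suppose that $1\le n_1<\dots<n_K\le N$ satisfy $\tilde g(n_i,n_j)\le\lambda$ for $i\ne j$. Discarding the photon number zero changes $K$ by at most one.

We denote by $\pi_j=\psi_{n_j}\nu$ the distribution of the intensity conditioned on $n_j$ counts. For $i<j$, the ratio $\psi_{n_j}/\psi_{n_i}$ is increasing, so $\pi_j$ is stochastically larger than $\pi_i$.

Our first step is to show that $\pi_j$ is localized near $n_j$. Both $\psi_{n_j}$ and $\psi_{n_{j+1}}$ increase on $J=[0,n_j]$. Chebyshev's integral inequality and $\nu(J)\le1$ then give

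$$
\lambda\ge\int_J\psi_{n_j}\psi_{n_{j+1}}d\nu\ge\pi_j(J)\,\pi_{j+1}(J)\ge\pi_{j+1}(J)^2 .
$$

Both functions decrease on $[n_{j+1},\infty)$, where the same argument applies. We conclude that

$$
\pi_{j+1}(I>n_j)\ge1-\sqrt\lambda,\qquad\pi_j(I<n_{j+1})\ge1-\sqrt\lambda.\tag{S8}
$$

To strengthen these bounds, consider the overlaps $B_{ij}=\int\sqrt{\psi_{n_i}\psi_{n_j}}\,d\nu$ for $i<j$. The Cauchy–Schwarz inequality gives $B_{j,j+1}^2\le\lambda$. Since $B_{ij}^2=Z(\frac{n_i+n_j}2)^2/[Z(n_i)Z(n_j)]$, we also have

$$
-2\ln B_{ij}=\int_{n_i}^{n_j}(\ln Z)''(\tau)\,\min(\tau-n_i,\,n_j-\tau)\,d\tau .
$$

The function $\ln Z$ is convex, so this expression is superadditive over adjacent intervals. Hence $B_{j,j+r}\le\lambda^{r/2}$.

For any $t$, the monotone ratio implies that either $\psi_{n_j}\le\psi_{n_i}$ on $[0,t]$, or $\psi_{n_i}\le\psi_{n_j}$ on $[t,\infty)$. Therefore

$$
\min\{\pi_j(I\le t),\ \pi_i(I\ge t)\}\le B_{ij}.\tag{S9}
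$$

We choose an integer $r$ with $\lambda^{r/2}<\min(1/4,1-\sqrt\lambda)$ and set $R=r+1$. Applying Eqs. (S8) and (S9) to the pair $(j-r,j)$ at $t=n_{j-R}$ gives $\pi_j(I\le n_{j-R})\le1/4$. The pair $(j,j+r)$ at $t=n_{j+R}$ similarly gives $\pi_j(I\ge n_{j+R})\le1/4$. Thus

$$
\pi_j(S_j)\ge\tfrac12,\qquad S_j=(n_{j-R},\,n_{j+R}),\qquad R<j\le K-R.\tag{S10}
$$

Our second step is to bound the spacing between neighboring photon numbers. Let $\langle\cdot\rangle_j$ denote the average over $\pi_j$ conditioned on $S_j$, and set $t_j=\langle\ln I\rangle_j$. Then $n_{j-R}\le e^{t_j}\le n_{j+R}$. The sequence $t_j$ is nondecreasing, because the likelihood ratios are increasing and both endpoints of $S_j$ move to the right.

Using Eq. (S10) and Jensen's inequality, we find

$$
\tilde g(n_j,m)\ge\tfrac12\exp\langle\ln\psi_m\rangle_j,\qquad
-\langle\ln\psi_{n_j}\rangle_j\le\ln\langle1/\psi_{n_j}\rangle_j\le\ln[2\nu(S_j)].
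$$

Since $\psi_m=\psi_{n_j}I^{m-n_j}Z(n_j)/Z(m)$, it follows that

$$
\ln\tilde g(n_j,m)\ge-\ln[4\nu(S_j)]+(m-n_j)\,t_j+\ln Z(n_j)-\ln Z(m).
$$

We apply this to index $j$ with $m=n_{j+1}$, and to index $j+1$ with $m=n_j$. Both left sides are negative, and the terms in $Z$ cancel in the sum. The result is

$$
(n_{j+1}-n_j)(t_{j+1}-t_j)\ge-\ln\big[16\,\nu(S_j)\,\nu(S_{j+1})\big].\tag{S11}
$$

Our third step is to sum this inequality. We may assume that $K\ge\sqrt{N/\ln N}$, since otherwise there is nothing to prove. Fix $0<\epsilon<1$, and call an index $R<j<K-R$ *regular* if

$$
\nu(S_j)\le K^{\epsilon-1},\qquad\nu(S_{j+1})\le K^{\epsilon-1},\qquad n_{j+R}\le(1+\epsilon)\,n_{j-R}.
$$

Each intensity lies in at most $2R$ of the intervals $S_j$, so $\sum_j\nu(S_j)\le2R$. Likewise, $\sum_j\ln(n_{j+R}/n_{j-R})\le2R\ln N$. Hence all but $O(K^{1-\epsilon}+\ln N)=o(K)$ indices are regular, with constants depending only on $\lambda$ and $\epsilon$.

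Define the nonnegative increments $X_j=\sqrt{n_{j+1}}-\sqrt{n_j}$ and $Y_j=e^{t_{j+1}/2}-e^{t_j/2}$. Each sequence sums to at most $\sqrt N$. They satisfy

$$
n_{j+1}-n_j\le2\sqrt{n_{j+1}}\,X_j,\qquad t_{j+1}-t_j\le2e^{-t_j/2}\,Y_j .
$$

For a regular index we have $n_{j+1}\le(1+\epsilon)e^{t_j}$, so Eq. (S11) implies

$$
2(1-\epsilon)\ln K-\ln16\le4\sqrt{1+\epsilon}\,X_jY_j\le\sqrt{1+\epsilon}\,(X_j+Y_j)^2 .
$$

Taking square roots and summing over the regular indices gives

$$
(1-o(1))\,K\sqrt{2(1-\epsilon)\ln K}\le2(1+\epsilon)^{1/4}\sqrt N .
$$

Because $2\ln K\ge(1-o(1))\ln N$ and $\epsilon$ is arbitrary, we obtain $K\le(2+o(1))\sqrt{N/\ln N}$, uniformly in $\nu$.

It remains to construct a source that attains this bound. We set $b=\lceil\frac14\ln N\rceil$ and take $n_l=bl^2$ for the integers $b\le l\le\sqrt{N/b}$. There are $K=(2+o(1))\sqrt{N/\ln N}$ such values. Let the intensity be uniformly distributed over them. Its moments give $g^{(2)}\to9/5$.

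We write $\mathcal P(n|I)=\mathcal P(n|n)\,e^{-D(n,I)}$, where $D(n,I)=n\ln(n/I)-n+I$. Since $p_1(n_i)\ge\mathcal P(n_i|n_i)/K$, we have

$$
\tilde g(n_i,n_j)\le K\sum_l e^{-D(n_i,n_l)-D(n_j,n_l)}.\tag{S12}
$$

The inequality $\ln t\le t-1$ at $t=\sqrt{I/n}$ and the representation $D=\int_n^I(1-n/t)\,dt$ give, respectively,

$$
D(n,I)\ge(\sqrt n-\sqrt I)^2,\qquad D(n,I)\ge\frac{(n-I)^2}{2\max(n,I)}.
$$

Take $i<j$. If $j=i+1$ and $l\in\{i,j\}$, the second bound shows that the total exponent in Eq. (S12) has magnitude at least

$$
\frac{b\,(2i+1)^2}{2(i+1)^2}\ge2b-2 .
$$

In all other cases, the first bound shows that its magnitude is at least $b[(l-i)^2+(l-j)^2]$. This quantity is at least $2b$ and grows quadratically as $l$ moves away from $(i+j)/2$. The sum in Eq. (S12) is therefore $O(e^{-2b})$, uniformly in $i$ and $j$.

Finally, $K\le\sqrt{N/b}$ and $e^{-2b}\le N^{-1/2}$, so that

$$
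\tilde g(n_i,n_j)=O\big((\ln N)^{-1/2}\big)\qquad\text{for all }i\ne j .
$$

For large $N$, this is below any fixed $\lambda>0$, which completes the proof of Eq. (9).
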